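\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{On the Values of the List Color Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The list color function $P_\ell(G,m)$ is the number of proper colorings that a graph $G$ is guaranteed to have when each of its vertices is given a list of $m$ colors. Thus $P_\ell(G,m)=1$ means that every such list assignment admits a proper coloring and that some assignment admits only one. In 2009, Thomassen asked whether this can happen for any $m>2$. We prove that it happens for every $m \geq 3$. More generally, for all $m \geq 3$ and $N \geq 1$, every $m$-choosable graph is an induced subgraph of a connected graph $G$ with $P_\ell(G,m)=N$. Every such value $N$ is attained by a bipartite $m$-degenerate graph.
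\end{abstract}

\section{Introduction}\label{intro}

Every graph considered here is finite and simple and has at least one vertex. Undefined terms can be found in West~\cite{W01}. We let $\N$ denote the positive integers, and we put $[n]=\{1,\ldots,n\}$ and $[0]=\emptyset$. The complete bipartite graph with parts of sizes $n$ and $l$ is $K_{n,l}$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. To \emph{join} a vertex to a set of vertices is to make it adjacent to every member of the set.

\subsection{List Coloring and the List Color Function}\label{basic}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. An \emph{$m$-assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of $m$ colors. A \emph{proper $L$-coloring} picks a color from $L(v)$ for each $v$ in such a way that no edge has the same color at both ends. If such a coloring exists for every $m$-assignment, then $G$ is \emph{$m$-choosable}. The following classical fact is our starting point.

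\begin{thm}[Folklore]\label{thm: folklore}
The graph $K_{m,l}$ is $m$-choosable if and only if $l<m^m$.
\end{thm}

We recall the reason. Let $X$ be the part of size $m$. A coloring of $X$ fails to extend exactly when its set of colors is the list of a vertex in the other part. If two lists on $X$ meet, then $X$ can be colored with fewer than $m$ colors. If the lists on $X$ are pairwise disjoint, then they have $m^m$ transversals, and a separate vertex is needed to rule out each one.

Let $P(G,L)$ be the number of proper $L$-colorings of $G$. When all lists equal $[m]$, this number is the value $P(G,m)$ of the chromatic polynomial. Kostochka and Sidorenko~\cite{KS92} initiated the study of the \emph{list color function}
$$P_\ell(G,m)=\min\{P(G,L) : L \text{ is an $m$-assignment for } G\}.$$
Most of what is known about this function concerns large $m$. Donner~\cite{D92} proved that it eventually agrees with $P(G,m)$. Bounds on the point from which it does so were given by Thomassen~\cite{T09}, by Wang, Qian, and Yan~\cite{WQ17}, and by Dong and Zhang~\cite{DZ23}. Zhang and Dong recently obtained a bound that is linear in the maximum degree~\cite{ZD26b}, and they also showed that equality of the two functions need not persist as $m$ grows~\cite{ZD26a}.

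In the other direction, Kaul, Kumar, Mudrock, Rewers, Shin, and To~\cite{KK24} turned Theorem~\ref{thm: folklore} into a counting tool. They added a common core of colors to the transversal lists, repeated each list many times, and counted colorings by first coloring the small part. This showed that $P_\ell(K_{2,l},m)<P(K_{2,l},m)$ for some $m$ of order $\sqrt{l}$, which answered one of the questions in~\cite{T09}.

\subsection{Small Values of the List Color Function}

We consider another question from~\cite{T09} (see also~\cite{KM21}). It concerns how small $P_\ell(G,m)$ can be without vanishing.

\begin{ques}[Thomassen~\cite{T09}]\label{ques: one}
Are there a graph $G$ and an integer $m>2$ such that $P_\ell(G,m)=1$?
\end{ques}

The chromatic polynomial offers no example, since $m$ divides $P(G,m)$. For $m=2$ there is an example: the graph formed by three internally disjoint paths of lengths $2$, $2$, and $4$ with common ends is $2$-choosable~\cite{ET79}, and it has a $2$-assignment with only one proper coloring (see~\cite{KN16}).

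Graphs that have some list assignment with exactly one proper coloring have been studied since the work of Dinitz and Martin~\cite{DM95} and Mahdian and Mahmoodian~\cite{MM99}, and they exist for every list size (see~\cite{GM01}). The difficulty in Question~\ref{ques: one} is that the graph must also be $m$-choosable. Vertices that are added to eliminate unwanted colorings under one assignment may eliminate all colorings under another. The closest result that we know is due to Akbari, Mirrokni, and Sadjad~\cite{AM06}. It implies that if $P(G,L)=1$ for an $m$-assignment $L$ and $|E(G)|=(m-1)|V(G)|$, then $G$ is $m$-choosable. We know of no graph meeting these hypotheses with $m\geq 3$, and to our knowledge Question~\ref{ques: one} has remained open for each $m \geq 3$. We show that the answer is yes for all of them.

\begin{thm}\label{thm: one}
Suppose $m\geq 3$ and $H$ is an $m$-choosable graph. Then $H$ is an induced subgraph of a connected graph $G$ with $P_\ell(G,m)=1$. Moreover, $G$ can be chosen so that it is bipartite if $H$ is bipartite, and $m$-degenerate if $H$ is $m$-degenerate.
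\end{thm}

The hypothesis on $H$ is clearly necessary. Taking $H$ to be edgeless gives arbitrarily large bipartite $m$-degenerate examples. Such an example on $n$ vertices has $P(G,m)\geq (m-1)^{n/2}$, although $P_\ell(G,m)=1$. The degeneracy cannot be lowered, because greedy coloring gives $P_\ell(G,m)\geq m$ whenever $G$ is $(m-1)$-degenerate.

Using these graphs as building blocks, we then determine all the values that the list color function can take.

\begin{thm}\label{thm: all}
Suppose $m\geq 3$, $N\in\N$, and $H$ is an $m$-choosable graph. Then $H$ is an induced subgraph of a connected graph $G$ with $P_\ell(G,m)=N$. Moreover, $G$ can be chosen so that it is bipartite if $H$ is bipartite, and $m$-degenerate if $H$ is $m$-degenerate.
\end{thm}

Here $m\geq 3$ is needed, as every connected graph $G$ satisfies $P_\ell(G,2)\leq P(G,2)\leq 2$.

Our proofs build on the approach of~\cite{KK24}: we count colorings of complete bipartite graphs one part at a time, use lists with a common core, and amplify by repetition. We begin with the assignment behind Theorem~\ref{thm: folklore}, with one transversal left out. The new ingredient is a chain of complete bipartite graphs that can obstruct a coloring only if the lists in each layer consist of a common core and one private color. The obstructed coloring can then be recovered from the lists, which limits what the chain can do under \emph{any} assignment. In Section~\ref{all} we also shorten lists by means of neighbors with forced colors, a standard device in choosability constructions.

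The graphs that we obtain are very large, and two natural questions remain. A planar graph on $n$ vertices has at least $2^{n/9}$ proper colorings from any $5$-assignment~\cite{T07}, so only two list sizes are of interest in the first one.

\begin{ques}
For $m\in\{3,4\}$, is there a planar graph $G$ with $P_\ell(G,m)=1$?
\end{ques}

\begin{ques}
Is the least order of a graph $G$ with $P_\ell(G,m)=1$ bounded by a polynomial in $m$?
\end{ques}

\section{Proof of Theorem~\ref{thm: one}}\label{one}

Fix $m\geq 3$ for the rest of the paper. For a set $A$ of vertices, write $L(A)=\bigcup_{a\in A}L(a)$. Our first lemma shows how lists with a common core arise. One should think of $A$ as one part of a complete bipartite graph and of $Q$ as the set of colors used on the other part.

\begin{lem}\label{lem: core}
Let $A$ be a nonempty set of vertices with lists of size $m$, and let $Q$ be a set of at most $m-1$ colors. Suppose there is a set $C$ of $|A|$ colors such that $\{c_a : a\in A\}=C$ for every choice of colors $c_a\in L(a)\setminus Q$. Then $|Q|=m-1$, and $L(A)$ is the disjoint union of $Q$ and $C$. If $|A|\geq 2$, then also $Q=\bigcap_{a\in A}L(a)$.
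\end{lem}

\begin{proof}
Each set $L(a)\setminus Q$ is nonempty, so we may fix one choice of the colors $c_a$. These colors are distinct since $|C|=|A|$. If some $L(a)\setminus Q$ had a second element, then using it in place of $c_a$ would remove $c_a$ from the set of chosen colors. Hence $L(a)\setminus Q=\{c_a\}$ for each $a \in A$. It follows that $|Q|=m-1$ and $L(a)=Q\cup\{c_a\}$, which gives all of the conclusions.
\end{proof}

Suppose $G$ is a graph and $S\subseteq F\subseteq V(G)$ with $|S|=m-1$. A \emph{chain on $(F,S)$} is attached to $G$ as follows. Put $S_0=S$, and form \emph{layers} $S_1,\ldots,S_r$, each of size $m-1$, using pairwise disjoint sets $A_1,\ldots,A_r$ of new vertices. Each layer is either \emph{plain}, meaning that $S_i=A_i$, or it \emph{reads} a vertex $w_i\in F$, meaning that $S_i=A_i\cup\{w_i\}$. For each $i\in[r]$, join every vertex of $A_i$ to $S_{i-1}$, and add no other edges. We require that
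\begin{itemize}
\item $S_1$ and $S_r$ are plain,
\item of any two consecutive layers at least one is plain, and
\item every vertex of $F$ is read by some layer.
\end{itemize}
Since $m\geq 3$, every $A_i$ is nonempty, and $|A_i|\geq 2$ when $S_i$ is plain.

We use two ways of finishing a chain. A \emph{probe on $(F,S)$} is a chain on $(F,S)$ together with one more new vertex, which is joined to $S_r$. For $U\subseteq V(G)\setminus F$ with $|U|\in\{1,2\}$, a \emph{gate on $(F,S,U)$} is a chain on $(F,S)$ together with a set $B$ of $m-|U|$ new vertices, each joined to $S_r$, and a last new vertex $z$, joined to $B\cup U$.

\begin{obs}\label{obs: structure}
Attaching a chain, probe, or gate keeps $G$ as an induced subgraph and preserves $m$-degeneracy. Suppose $G$ has a bipartition in which $S$ lies within one part, as does $U$ in the case of a gate. Then the layers can be chosen so that this bipartition extends to the new graph.
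\end{obs}

Indeed, each new vertex has at most $m$ neighbors at the time it is added. In the bipartite case we place $S_0,S_1,\ldots$ alternately in the two parts. Before a layer that reads $w$ we use one or two plain layers, whichever puts that layer in the part containing $w$. In a gate we end with one or two plain layers, whichever puts $B$ in the part containing $U$. We will always make these choices when we are building a bipartite graph.

Now suppose the new vertices have lists of size $m$. An \emph{extension} of a coloring of old vertices is a choice of colors for the new vertices, from their lists, under which no new edge has the same color at both ends. For a chain or a probe, only the colors on $F$ matter. In these two cases an extension always exists and can be built greedily, layer by layer, because each new vertex has only $m-1$ earlier neighbors.

Call a coloring $f$ of $F$ \emph{tight} for a chain if there is a set of $m-1$ colors onto which every extension of $f$ maps $S_r$.

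\begin{lem}\label{lem: chain}
For any lists of size $m$ on the new vertices of a chain on $(F,S)$, at most one coloring of $F$ is tight. A tight coloring is injective on $S$.
\end{lem}

\begin{proof}
Suppose $f$ is tight. We claim that for each $i\in\{0,\ldots,r\}$ there is a set $Q_i$ of $m-1$ colors onto which every extension of $f$ maps $S_i$. For $i=r$ this is the definition of tightness.

Assume the claim holds for some $i\geq 1$. Let $C_i=Q_i$ if $S_i$ is plain, and let $C_i=Q_i\setminus\{f(w_i)\}$ otherwise. Then $|C_i|=|A_i|$, and every extension of $f$ maps $A_i$ onto $C_i$. Let $g$ be any extension of $f$, and let $Q=g(S_{i-1})$. If we keep $g$ on $A_1\cup\cdots\cup A_{i-1}$ and give each $a\in A_i$ an arbitrary color from $L(a)\setminus Q$, then the result can be completed greedily to an extension of $f$. So Lemma~\ref{lem: core} applies to $A_i$, $Q$, and $C_i$. It shows that $|Q|=m-1$ and $Q=L(A_i)\setminus C_i$. This set does not depend on $g$, and so the claim holds for $i-1$. The claim follows by induction, and the case $i=0$ shows that $f$ is injective on $S$.

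The same applications of Lemma~\ref{lem: core} give $C_i=L(A_i)\setminus Q_{i-1}$ for all $i\in[r]$, and $Q_{i-1}=\bigcap_{a\in A_i}L(a)$ whenever $S_i$ is plain. Now suppose $S_i$ reads $w_i$. Then $2\leq i\leq r-1$, and both $S_{i-1}$ and $S_{i+1}$ are plain. Consequently,
\begin{align*}
Q_{i-2}&=\bigcap_{a\in A_{i-1}}L(a), & Q_{i-1}&=L(A_{i-1})\setminus Q_{i-2},\\
C_i&=L(A_i)\setminus Q_{i-1}, & Q_i&=\bigcap_{a\in A_{i+1}}L(a).
\end{align*}
All four sets are therefore determined by the lists alone, and so is $f(w_i)$, which is the only element of $Q_i\setminus C_i$. Since every vertex of $F$ is read, the lists determine $f$.
\end{proof}

We say that a gate \emph{blocks} a coloring of $G$ if that coloring has no extension to the gate. The next lemma bounds the effect of a probe or a gate under arbitrary lists.

\begin{lem}\label{lem: any}
The following hold for any lists of size $m$ on the new vertices.
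\begin{enumerate}[(i)]
\item For a probe on $(F,S)$, at most one coloring of $F$ has exactly one extension, and such a coloring is injective on $S$.
\item The colorings of $G$ that are blocked by a gate on $(F,S,U)$ all agree on $F$, are injective on $S$, and map $U$ onto the same set of $|U|$ colors.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), suppose $f$ has exactly one extension to the probe. Then $f$ has exactly one extension to the chain. This extension uses $m-1$ colors on $S_r$, since otherwise the last vertex of the probe would have two available colors. So $f$ is tight, and Lemma~\ref{lem: chain} applies.

For (ii), suppose $h$ is blocked. Let $g$ be any extension of $h|_F$ to the chain, and choose any colors $c_b\in L(b)\setminus g(S_r)$ for $b\in B$. No color is available for $z$, so the $m$ neighbors of $z$ carry exactly the $m$ colors of $L(z)$. Thus $h(U)$ is a subset of $L(z)$ of size $|U|$, and $\{c_b : b\in B\}$ equals the set $C=L(z)\setminus h(U)$, which has size $|B|$. By Lemma~\ref{lem: core}, the set $g(S_r)$ has size $m-1$ and equals $L(B)\setminus C$, regardless of $g$. Hence $h|_F$ is tight.

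By Lemma~\ref{lem: chain}, $h|_F$ is injective on $S$ and is the same for every blocked $h$. So the set $Q$ onto which its extensions map $S_r$ is also the same for every blocked $h$. Finally, Lemma~\ref{lem: core} gives $C=L(B)\setminus Q$, so $h(U)=L(z)\setminus C$ does not depend on $h$.
\end{proof}

On the other hand, well-chosen lists leave the new vertices almost no freedom.

\begin{lem}\label{lem: some}
Let $f$ be a coloring of $F$ that is injective on $S$.
\begin{enumerate}[(i)]
\item The new vertices of a chain or probe on $(F,S)$ can be given lists of size $m$ for which $f$ has exactly one extension.
\item Let $R$ be a set of $|U|$ colors. The new vertices of a gate on $(F,S,U)$ can be given lists of size $m$ with the following property. There is a coloring $g$ of the new vertices other than $z$ such that, for each coloring $h$ of $G$ with $h|_F=f$, the extensions of $h$ are precisely those that use $g$ and give $z$ a color in $R\setminus h(U)$.
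\end{enumerate}
\end{lem}

\begin{proof}
Extend $f$ to a coloring $g$ by giving the new vertices, apart from $z$ in a gate, distinct colors that are not in $f(F)$ and, for a gate, not in $R$. Then $g$ is injective on each $S_i$. Each of these new vertices $a$ was joined to one set $S_i$ when it was added, and we let $L(a)=g(S_i)\cup\{g(a)\}$. Proceeding layer by layer, we see that $g$ is the only way to extend $f$ to these vertices. This proves (i). For (ii), also let $L(z)=g(B)\cup R$.
\end{proof}

We say that an $m$-assignment $L$ for $G$ \emph{forces} $(F,S)$ if $G$ has a proper $L$-coloring, all proper $L$-colorings of $G$ agree on $F$, and they are injective on $S$. Our plan is to enlarge a forced set until it contains every vertex. The following lemma supplies the first forced set.

\begin{lem}\label{lem: seed}
Let $K=K_{m,m^m-1}$, let $X$ be its part of size $m$, and let $S\subseteq X$ with $|S|=m-1$. Then $K$ is $m$-choosable, and some $m$-assignment for $K$ forces $(X,S)$.
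\end{lem}

\begin{proof}
The first statement is part of Theorem~\ref{thm: folklore}. Give the vertices of $X$ pairwise disjoint lists, and use all but one of their $m^m$ transversals as the lists on the other part. The only coloring of $X$ that extends to $K$ is the one given by the omitted transversal.
\end{proof}

This assignment is still far from having a unique coloring. It has $\prod_{i=1}^m i^{\binom{m}{i}(m-1)^i}$ proper colorings, which is $2^{12}3^8$ when $m=3$. We remove the surplus with gates.

\begin{proof}[Proof of Theorem~\ref{thm: one}]
Let $K$, $X$, and $S$ be as in Lemma~\ref{lem: seed}, and let $G_0$ be the disjoint union of $H$ and $K$. Call a pair $(G,F)$ \emph{admissible} if
\begin{itemize}
\item $G$ is $m$-choosable and contains $G_0$ as an induced subgraph,
\item $G$ is bipartite if $H$ is, and $G$ is $m$-degenerate if $H$ is, and
\item $S\subseteq F\subseteq V(G)$, and some $m$-assignment for $G$ forces $(F,S)$.
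\end{itemize}
The pair $(G_0,X)$ is admissible. Note that $S$ lies within one part of any bipartition of such a graph $G$, since the vertices of $S$ have a common neighbor. Let $\rho$ be the minimum of $|V(G)\setminus F|$ over all admissible pairs. We will show that $\rho=0$.

Suppose $\rho>0$. Choose an admissible pair $(G,F)$ with $|V(G)\setminus F|=\rho$, an $m$-assignment $L$ that forces $(F,S)$, and a vertex $u\in V(G)\setminus F$ so as to minimize
$$d=|\{h(u) : h \text{ is a proper $L$-coloring of } G\}|.$$
By the definition of $\rho$,
\begin{equation}\label{eq: none}
\text{no $m$-assignment for $G$ forces } (F\cup\{u\},S).
\end{equation}
In particular, $d\geq 2$. Let $G'$ be obtained from $G$ by attaching a gate on $(F,S,\{u\})$, and let $F'$ consist of $F$ and all of the new vertices.

We first check that $G'$ is $m$-choosable. Suppose $L'$ is an $m$-assignment for $G'$ with no proper coloring. Since $G$ is $m$-choosable, it has proper $L'$-colorings, and all of them are blocked. By Lemma~\ref{lem: any}(ii), they agree on $F\cup\{u\}$ and are injective on $S$. This contradicts~\eqref{eq: none}.

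Next, let $f$ be the common restriction to $F$ of the proper $L$-colorings of $G$, and let $\alpha$ be one of the $d$ colors that they give to $u$. Extend $L$ to $G'$ by Lemma~\ref{lem: some}(ii) with $R=\{\alpha\}$. A proper $L$-coloring $h$ of $G$ extends to $G'$ if and only if $h(u)\neq\alpha$. When it does extend, the new vertices receive colors that do not depend on $h$; in particular, $z$ receives $\alpha$. Since $d\geq 2$, the extended assignment forces $(F',S)$. Together with Observation~\ref{obs: structure}, this shows that $(G',F')$ is admissible. However, $V(G')\setminus F'=V(G)\setminus F$, and $u$ now takes only $d-1$ colors. This contradicts the choice of $d$.

So there is an admissible pair of the form $(G,V(G))$. The graph $G$ is $m$-choosable, and it has an $m$-assignment with exactly one proper coloring, which is injective on $S$. Finally, attach a chain on $(V(G),S)$. The resulting graph is connected, and it is $m$-choosable because colorings always extend to a chain. By Lemma~\ref{lem: some}(i), it has an $m$-assignment with exactly one proper coloring. The remaining assertions follow from Observation~\ref{obs: structure}.
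\end{proof}

\section{Proof of Theorem~\ref{thm: all}}\label{all}

Let $G_1$ be a graph given by Theorem~\ref{thm: one} for $H$, and let $L_1$ be an $m$-assignment for $G_1$ with exactly one proper coloring $f_1$. Fix a vertex $v$ of $G_1$. Since $v$ cannot be recolored, each color in $L_1(v)\setminus\{f_1(v)\}$ appears on a neighbor of $v$. So there is a set $S$ of $m-1$ neighbors of $v$ on which $f_1$ is injective. If $G_1$ is bipartite, then $S$ lies within one part.

For $n\in\N$, construct a graph $M_n$ as follows. Start with $n$ disjoint $4$-cycles, where the $i$th cycle has vertices $x_i,y_i,u_i,v_i$ in cyclic order. For each of these $4n$ vertices, take $m-2$ new copies of $G_1$, and make the vertex adjacent to one vertex in each of these copies. Let
$$F=V(M_n)\setminus\{u_1,v_1,\ldots,u_n,v_n\},$$
and regard $S$ as a subset of one fixed copy of $G_1$. Once the copies of $G_1$ are colored from an $m$-assignment, every cycle vertex has at least two available colors. Since a $4$-cycle is $2$-choosable by Theorem~\ref{thm: folklore}, the graph $M_n$ is $m$-choosable.

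The next lemma shows that every assignment that forces $(F,S)$ leaves the same amount of freedom on each cycle.

\begin{lem}\label{lem: three}
Suppose $L$ is an $m$-assignment for $M_n$ that forces $(F,S)$. Then for each $i\in[n]$ there are $2$-element sets $I_i$ and $J_i$ and a $3$-element set $T_i\subseteq I_i\times J_i$ such that
$$h\mapsto \big((h(u_1),h(v_1)),\ldots,(h(u_n),h(v_n))\big)$$
is a bijection from the set of proper $L$-colorings of $M_n$ to $T_1\times\cdots\times T_n$. Furthermore, there is such an assignment $L$ for which
$$T_i=\{(i,i+1),\ (i,i+2),\ (i+1,i+2)\} \quad \text{for each } i\in[n].$$
\end{lem}

\begin{proof}
All proper $L$-colorings agree on the copies of $G_1$. From the list of each cycle vertex, delete the colors of its $m-2$ neighbors in these copies. This leaves lists $L^*$ of size at least $2$, and the proper $L$-colorings of $M_n$ correspond to independent choices of a proper $L^*$-coloring of each cycle. Fix one cycle and drop the subscript $i$. All of its proper $L^*$-colorings agree on $x$ and $y$.

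Let $\beta$ be the color that $x$ receives, and let $\alpha\in L^*(x)\setminus\{\beta\}$. Since $x$ cannot receive $\alpha$, we have $L^*(u)\subseteq\{p,q\}$ for all $p\in L^*(y)\setminus\{\alpha\}$ and $q\in L^*(v)\setminus\{\alpha\}$. As $|L^*(u)|\geq 2$, such colors $p$ and $q$ are distinct, and each of them determines the other. Therefore,
$$L^*(y)=\{\alpha,p\},\qquad L^*(u)=\{p,q\},\qquad L^*(v)=\{\alpha,q\}$$
for distinct colors $\alpha$, $p$, and $q$. The coloring $(\beta,\alpha,p,\alpha)$ of $(x,y,u,v)$ is proper, so $y$ always receives $\alpha$. Hence $(\beta,p,q,\alpha)$ is not proper, which is possible only if $\beta=p$. With $x$ colored $p$ and $y$ colored $\alpha$, the pair $(u,v)$ can receive any element of $\{p,q\}\times\{\alpha,q\}$ except $(q,q)$. This proves the first statement.

For the second, use $L_1$ on each copy of $G_1$, renaming colors so that different copies use disjoint sets of colors, all disjoint from $[n+2]$. The list of each cycle vertex consists of the $m-2$ colors forced on its neighbors in the copies and two further colors. These are $\{i,i+2\}$ for both $x_i$ and $y_i$, $\{i,i+1\}$ for $u_i$, and $\{i+1,i+2\}$ for $v_i$. If $x_i$ received $i+2$, then $y_i$ would receive $i$, and both $u_i$ and $v_i$ would have to receive $i+1$. So $x_i$ receives $i$ and $y_i$ receives $i+2$, and the possible colors of $(u_i,v_i)$ are as stated.
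\end{proof}

We will link consecutive cycles with gates. The following lemma bounds the number of colorings that survive.

\begin{lem}\label{lem: count}
For each $i\in[n]$, let $I_i$ and $J_i$ be $2$-element sets, and let $T_i$ be a $3$-element subset of $I_i\times J_i$. Let $R_1,\ldots,R_{n-1}$ be $2$-element sets. Then at least $n+2$ sequences $((a_1,b_1),\ldots,(a_n,b_n))\in T_1\times\cdots\times T_n$ satisfy $\{b_i,a_{i+1}\}\neq R_i$ for all $i\in[n-1]$.
\end{lem}

\begin{proof}
The pairs $(b,a)\in J_i\times I_{i+1}$ with $\{b,a\}=R_i$ form a matching in a copy of $K_{2,2}$, and such a matching is disjoint from one of the two perfect matchings. So there is a bijection $\pi_i:J_i\to I_{i+1}$ with $\{b,\pi_i(b)\}\neq R_i$ for both $b\in J_i$.

Let $\mathcal{W}_j$ be the set of sequences in $T_1\times\cdots\times T_j$ with $a_{i+1}=\pi_i(b_i)$ for all $i<j$. We show by induction on $j$ that $|\mathcal{W}_j|\geq j+2$ and that both elements of $J_j$ occur as $b_j$. This is clear for $j=1$. Suppose it holds for some $j<n$. One element of $I_{j+1}$ is the first coordinate of two pairs in $T_{j+1}$, and the other is the first coordinate of one pair. Both elements occur as $\pi_j(b_j)$. Hence every member of $\mathcal{W}_j$ can be continued, and at least one member can be continued in two ways. So $|\mathcal{W}_{j+1}|\geq j+3$. All three pairs in $T_{j+1}$ are used, so both elements of $J_{j+1}$ occur as $b_{j+1}$.
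\end{proof}

It remains to handle assignments that do not force $(F,S)$. For these we use many probes, so that the number of colorings becomes too large for the gates to matter.

\begin{proof}[Proof of Theorem~\ref{thm: all}]
For $N=1$ take $G=G_1$. For $N=2$, add to $G_1$ a vertex joined to $m-2$ vertices of $S$. Under any $m$-assignment, $G_1$ has a proper coloring, and it extends in at least two ways. There are exactly two proper colorings if we use $L_1$ and let the new list contain the colors that $f_1$ gives to these $m-2$ vertices.

Now suppose $N\geq 3$, and let $n=N-2$. Let $M'$ be obtained from $M_n$ by attaching $2N$ probes on $(F,S)$ with pairwise disjoint sets of new vertices. Let $F'$ consist of $F$ and all of these new vertices. Then let $G$ be obtained from $M'$ by attaching a gate on $(F',S,\{v_i,u_{i+1}\})$ for each $i\in[n-1]$, again with pairwise disjoint sets of new vertices. A proper coloring of $M'$ extends to $G$ exactly when no gate blocks it.

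The graph $G$ is connected and contains $H$ as an induced subgraph. If $H$ is $m$-degenerate, then so is $M_n$, because its cycle vertices have degree $m$. If $H$ is bipartite, then so is $M_n$. Since the $n$ cycles lie in different components of $M_n$, we can then choose the bipartition so that $v_i$ and $u_{i+1}$ are in the same part for each $i \in [n-1]$. By Observation~\ref{obs: structure}, both properties pass to $G$.

Let $L$ be any $m$-assignment for $G$. We show that $P(G,L)\geq N$.

First suppose the restriction of $L$ to $M_n$ forces $(F,S)$. Let $T_1,\ldots,T_n$ be as in Lemma~\ref{lem: three}. By Lemma~\ref{lem: any}(ii), for each $i\in[n-1]$ there is a $2$-element set $R_i$ such that the $i$th gate blocks a coloring $h$ of $M'$ only if $\{h(v_i),h(u_{i+1})\}=R_i$. Every proper $L$-coloring of $M_n$ extends to $M'$. So Lemma~\ref{lem: count} shows that at least $n+2=N$ of them extend to $G$.

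Next suppose the restriction of $L$ to $M_n$ does not force $(F,S)$. Since $M_n$ is $m$-choosable, either it has a proper $L$-coloring that is not injective on $S$, or it has two proper $L$-colorings that differ on $F$. We apply Lemma~\ref{lem: any}(i). In the first case, the coloring has at least two extensions to every probe. In the second case, each probe admits at least two extensions of one or both of the two colorings. In either case, some proper $L$-coloring of $M_n$ has at least two extensions to each of at least $N$ probes, and hence at least $2^N$ extensions to $M'$. These extensions are pairwise different on $F'$, so each gate blocks at most one of them by Lemma~\ref{lem: any}(ii). Therefore,
$$P(G,L)\geq 2^N-(n-1)\geq N.$$

Finally, we construct an $m$-assignment with exactly $N$ proper colorings. On $M_n$ use the assignment from the second statement of Lemma~\ref{lem: three}. Extend it to the probes by Lemma~\ref{lem: some}(i), so that it forces $(F',S)$ in $M'$. Then extend it to the $i$th gate by Lemma~\ref{lem: some}(ii) with $R=\{i+1,i+2\}$. Every proper coloring $h$ of $M'$ has $h(v_i),h(u_{i+1})\in\{i+1,i+2\}$. So $h$ has one extension to the $i$th gate if $h(v_i)=h(u_{i+1})$, and it has none otherwise.

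Writing $c_0=h(u_1)$ and $c_i=h(v_i)$ for $i\in[n]$, we see that the proper colorings of $G$ correspond to the sequences $(c_0,\ldots,c_n)$ in which $c_i\in\{i+1,i+2\}$ and consecutive terms differ. In such a sequence, once a term takes the larger of its two values, so do all later terms. Thus the sequence is determined by the number of terms that take the smaller value, and this number can be any of $0,1,\ldots,n+1$. There are exactly $n+2=N$ proper colorings, and so $P_\ell(G,m)=N$.
\end{proof}

\end{document}
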